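\documentclass{article}
\usepackage{euscript,amsfonts,amssymb,amsmath,amsthm}
\title{A short proof of Gorinov's theorem on the cohomology of the moduli spaces of pointed genus 1 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\eu}{\EuScript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sym{Sym}

\begin{document}
\maketitle

\begin{abstract}
A.~Gorinov described the rational cohomology of $\eu M_{1,n}(N)$, with its rational mixed Hodge structure and its $\Sn$-action, in terms of modular forms and the configuration spaces of an elliptic curve. We give a short proof of this description for all $n$ and $N$. It rests on one lemma, which extends monodromy invariant Hodge classes from a fibre to the total space, and it works with the cohomology of varieties in place of variations of Hodge structure.
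\end{abstract}

\section{Introduction}

Let $\eu M_{1,n}(N)$ be the coarse moduli space of smooth complex genus 1 curves with $n$ ordered marked points and a level $N$ structure. The Leray spectral sequence of the forgetful mapping $f_n:\eu M_{1,n}(N)\to\eu M_{1,1}(N)$ has two columns. The main theorem of Gorinov \cite{gorinov} computes both columns as rational mixed Hodge structures with an action of $\Sn$, and says that the cohomology of $\eu M_{1,n}(N)$ is their direct sum. Our aim is to simplify the proof.

Two approaches are known to us. The one in \cite{gorinov} starts from the Hodge theory of the Leray spectral sequence \cite{saito,arapura}. It decomposes the direct images of $\Q$ into variations of Hodge structure and computes their cohomology from \cite{zucker,sz} and a study of the canonical extension at the cusps. The weights so obtained are then used to split the Leray filtration. Alternatively, the splitting follows from a much more general theorem of D.~Petersen and O.~Tommasi \cite[theorem 1.13]{pt}, whose proof passes through motivic sheaves and an $\infty$-categorical version of mixed Hodge modules.

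We reverse the order of \cite{gorinov}: the splitting is proved first, and is then used to compute the second column. There are three steps.

\begin{itemize}
\item We show that invariant Hodge classes on a fibre extend to the total space (lemma \ref{key}). The idea of comparing weights with the eigenvalues of multiplication by an integer is Gorinov's \cite[\S\S 3, 7]{gorinov}, and builds on Lieberman's trick for abelian schemes. We make the comparison on the $E_1$ term of a Mayer--Vietoris spectral sequence. There the only estimate needed is that $H^i$ of a smooth variety has weights $\geq i$.
\item We apply the same lemma to the fibred product of $\eu M_{1,n}(N)$ with a power of the universal elliptic curve. The resulting classes, used as correspondences, determine the Hodge structure of the second column.
\item We obtain the Hodge-theoretic Eichler--Shimura isomorphism from one integral and a dimension count. The realisation of modular forms as top degree forms on powers of the universal curve is classical \cite{deligne,shokurov}, and the projector we use is A.~Scholl's \cite{scholl}.
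\end{itemize}

As in \cite{gorinov}, the cohomology of the fibre is taken from B.~Totaro \cite{totaro}, and the levels 1 and 2 are handled by passing to invariants. No result of \cite{gorinov} is used.

Section \ref{results} contains the statements, the list of results we quote, and a comment on the cup product. The three steps occupy sections \ref{seckey}, \ref{secmain} and \ref{seces}. The levels 1 and 2 are treated in section \ref{seclow}.

\section{Statement of results and discussion}\label{results}

Cohomology has rational coefficients unless others are shown. A {\it Hodge class} of type $(j,j)$ in a mixed Hodge structure is a rational vector in $W_{2j}\cap F^j$; this is the same as a morphism from $\Q(-j)$.

\subsection{Configuration spaces of an elliptic curve}

{\bf Notation.} Fix a point $\tau_0$ of the upper half-plane $\mathbf H$ and put $E=\C/\langle1,\tau_0\rangle$. Writing $z=x+\tau y$ identifies every curve $\C/\langle1,\tau\rangle$ with the real torus $E$. Put $\aaa=[dy]$, $\bb=[dx]$ and $\V_k=\Sym^kH^1(E)$. The group $\SL_2(\Z)$ acts on $E$ by real linear automorphisms, so that $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ takes $\aaa$ to $a\aaa+c\bb$ and $\bb$ to $b\aaa+d\bb$. Every principal congruence subgroup $\Gamma(N)$ is Zariski dense in $\SL_2$. So for algebraic representations it has the same invariants and the same equivariant maps as $\SL_2$.

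There is a circle in $\SL_2(\R)$ whose element $t\in\C$, $|t|=1$, acts on $H^{1,0}(E)$ by $t$ and on $H^{0,1}(E)$ by $t^{-1}$. We call a pure Hodge structure with an algebraic action of $\SL_2$ {\it standard} if $t$ acts on each $(p,q)$-component by $t^{p-q}$. Such a structure is determined by its weight and the action. Hence equivariant maps between standard structures of the same weight are Hodge morphisms. Subrepresentations, quotients, Tate twists and tensor products of standard structures are standard. A standard structure of weight $w$ is a direct sum of copies of the $\V_k(-j)$ with $k+2j=w$.

Let $\eu A_n$ be the graded commutative algebra with degree 1 generators $\aaa_i,\bb_i$ and $\triangle_{ij}=\triangle_{ji}$ ($1\leq i,j\leq n$, $i\neq j$), subject to
$$\triangle_{ij}(\aaa_i-\aaa_j)=\triangle_{ij}(\bb_i-\bb_j)=0,\qquad
\triangle_{ij}\triangle_{jl}+\triangle_{jl}\triangle_{li}+\triangle_{li}\triangle_{ij}=0$$
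for distinct $i,j,l$. Its differential is given by $d\aaa_i=d\bb_i=0$ and $d\triangle_{ij}=(\bb_i-\bb_j)(\aaa_i-\aaa_j)$. We regard $\langle\aaa_i,\bb_i\rangle$ as a copy of $\V_1$, and $\langle\triangle_{ij}\rangle$ as a copy of $\Q(-1)$ with trivial $\SL_2$-action. The group $\Sn$ permutes the indices. Put
$$\eu H_n=H^*(\eu A_n,d),\qquad \eu B_n=\eu H_n\big/\bigl({\textstyle\sum\aaa_i,\sum\bb_i}\bigr),\qquad \eu C_n^i(k)=\Hom_{\SL_2}(\V_k,\eu B_n^i).$$
The algebras $\eu H_n$ and $\eu B_n$ are direct sums of standard structures, and
\begin{equation}\label{isotyp}
\eu B_n^i=\bigoplus_{k\geq0}\eu C_n^i(k)\otimes\V_k .
\end{equation}
Here $\eu C_n^i(k)$ is a direct sum of Tate structures: each summand $\V_k(-j)$ of $\eu B^i_n$ contributes one $\Q(-j)$. None of this depends on $\tau_0$, except for the Hodge filtration of $\V_k$. Evaluation at $\aaa^k$ identifies $\eu C_n^i(k)$ with the space of highest weight vectors used in \cite{gorinov}.

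Let $F(E,n)\subset E^n$ be the space of $n$-tuples of distinct points.

\begin{theorem}[{\cite[theorem 3 and corollary 1]{gorinov}}]\label{fibre}
There are $\SL_2(\Z)\times\Sn$-equivariant isomorphisms of graded algebras and mixed Hodge structures
$$\eu H_n\cong H^*(F(E,n)),\qquad \eu B_n\cong H^*(F(E,n)/E).$$
The first takes $\aaa_i,\bb_i$ to the pullbacks of $\aaa,\bb$ under the $i$-th projection.
\end{theorem}

\subsection{The forgetful morphism}

Put $\W(k,N)=H^1(\Gamma(N),\V_k)$. We give this space the trivial $\Sn$-action and the mixed Hodge structure of theorem \ref{es} below. The main theorem is the following.

\begin{theorem}[{\cite[theorems 2, 4 and 5]{gorinov}}]\label{main}
Let $n,N\geq1$.
\begin{enumerate}
\item The Leray spectral sequence of $f_n$ has $E_2^{p,*}=0$ for $p\neq0,1$, and
$$E_2^{0,*}=\eu B_n^{\SL_2},\qquad E_2^{1,*}=\bigoplus_{k\geq0}\eu C_n^*(k)\otimes\W(k,N)$$
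as $\Sn$-modules. The product on $E_2$ comes from the product in $\eu B_n^{\SL_2}$ and the action of this algebra on the $\eu C_n^*(k)$.
\item The resulting exact sequence
\begin{equation}\label{mainseq}
0\to\bigoplus_{k\geq0}\eu C_n^{i-1}(k)\otimes\W(k,N)\stackrel{\iota}\longrightarrow H^i(\eu M_{1,n}(N))\stackrel{\rho}\longrightarrow(\eu B_n^i)^{\SL_2}\to0
\end{equation}
is a sequence of rational mixed Hodge structures.
\item It has an $\Sn$-equivariant splitting in the category of rational mixed Hodge structures.
\end{enumerate}
\end{theorem}

The mixed Hodge structures that \cite{saito,arapura} put on the two columns are compatible with the abutment. They are therefore the ones induced from the middle term of (\ref{mainseq}), and we do not need those theories to define them.

\subsection{Rational Hodge structures on $\W(k,N)$}

Let $G_{k+2}$ and $S_{k+2}$ be the spaces of modular forms and of cusp forms of weight $k+2$ for $\Gamma(N)$, and let $g_{k+2}$ and $s_{k+2}$ be their dimensions. A form $f\in G_{k+2}$ gives the cocycle
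$$\mathbf S_f:\Gamma(N)\to\V_k\otimes\C,\qquad \mathbf S_f(g)=\int_{\tau_0}^{g\tau_0}f(\tau)(\tau\aaa+\bb)^k\,d\tau.$$

\begin{theorem}[{\cite[theorems 4 and 6]{gorinov}}]\label{es}
The space $\W(k,N)$ has dimension $g_{k+2}+s_{k+2}$, and its mixed Hodge structure is as follows.
\begin{enumerate}
\item $F^0$ is the whole space, $F^{k+2}=0$, and $f\mapsto[\mathbf S_f]$ is an isomorphism from $G_{k+2}$ to $F^1=\cdots=F^{k+1}$.
\item $W_k=0$, and $W_{k+1}$ consists of the classes that vanish on the stabilisers of all cusps. We have $W_{k+1}\otimes\C=S_{k+2}\oplus\overline{S_{k+2}}$, with summands of types $(k+1,0)$ and $(0,k+1)$.
\item The quotient by $W_{k+1}$ is a sum of $g_{k+2}-s_{k+2}$ copies of $\Q(-k-1)$.
\end{enumerate}
\end{theorem}

\subsection{Results we quote}\label{quoted}

Facts (a)--(c) belong to Deligne's mixed Hodge theory \cite{hodge}; see also \cite[chapters 4--6]{ps}.

\begin{itemize}
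\item[(a)] The groups $H^*$ and $H^*_c$ of a complex variety carry mixed Hodge structures. Pullbacks, cup products, K\"unneth isomorphisms and, for smooth varieties, Poincar\'e duality and proper pushforwards respect them, with the usual Tate twists. The functor $W_w$ is exact. If $X$ is smooth, then $W_{i-1}H^i(X)=0$.
\item[(b)] Let $D_1,\ldots,D_\ell$ be closed subvarieties of $X$, let $U$ be the complement of their union, and put $X_J=\bigcap_{j\in J}D_j$, $X_\varnothing=X$. The Mayer--Vietoris spectral sequence
$$E_1^{q,j}=\bigoplus_{|J|=q}H^j_c(X_J)\Longrightarrow H_c^{q+j}(U)$$
is a spectral sequence of mixed Hodge structures. (It is the one for the compact pairs $(X_J\cup\partial,\partial)$, where $\partial$ is the boundary of a compactification of $X$.)
\item[(c)] Let $Z$ be the complement of a normal crossing divisor $\partial$ in a smooth projective $m$-fold $\bar Z$. On $H^m(Z,\C)$, the subspace $F^0$ is everything and $F^{m+1}=0$. The map $H^0(\bar Z,\Omega^m(\log\partial))\to F^m$ is an isomorphism, and it takes forms without poles into $W_m$.
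\item[(d)] The Leray spectral sequence of $F(E,n)\subset E^n$ has $E_2=\eu A_n$ and $E_3=E_\infty$, and the Leray filtration is the weight filtration up to a shift \cite{totaro}; see also \cite[theorem 3.3 and remark 3.4]{bibby}. Thus $\Gr^WH^*(F(E,n))\cong\eu H_n$ as algebras graded by degree and weight. This isomorphism is $\SL_2(\Z)\times\Sn$-equivariant, since the Leray spectral sequence is natural for homeomorphisms.
\item[(e)] If $N>2$ and $\mathbf H/\Gamma(N)$ has genus $h$ and $\nu$ cusps, then by Riemann--Roch \cite[theorems 2.23--2.25]{shimura}
$$g_{k+2}=(k+1)(h-1)+(k+2)\nu/2,\qquad s_{k+2}=g_{k+2}-\nu+\delta_{k,0}.$$
\end{itemize}

\subsection{An unsettled question}

Theorem \ref{main} determines the cup product up to the two-step Leray filtration, as does \cite{gorinov}. Whether (\ref{mainseq}) also splits multiplicatively is conjecture~1 of that paper. The words ``as algebras'' in the last sentence of \cite[theorem 5]{gorinov}, read literally, would assert this conjecture. However, both the proof given there and the statement in the abstract concern the splitting of mixed Hodge structures. We prove the theorem in that sense, and we do not prove the conjecture.

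\section{Extension of invariant classes and proof of theorem \ref{fibre}}\label{seckey}

Until section \ref{seclow} we assume $N>2$. Put $\Gamma=\Gamma(N)$ and $Y=\mathbf H/\Gamma=\eu M_{1,1}(N)$. Let $\eu E^e$ be the $e$-th fibred power of the universal elliptic curve $\eu E\to Y$. As a real manifold it is the flat bundle $(E^e\times\mathbf H)/\Gamma$. A subscript 0 will denote the fibre over the image of $\tau_0$. Since $Y$ is homotopy equivalent to a graph with fundamental group $\Gamma$, the Leray spectral sequence of a fibre bundle $U\to Y$ reduces to
\begin{equation}\label{leray}
0\to H^1(\Gamma,H^{i-1}(U_0))\to H^i(U)\stackrel{\rho}\longrightarrow H^i(U_0)^\Gamma\to0,
\end{equation}
where $\rho$ is restriction to the fibre.

Let $X=\eu E^e$, and let $D_1,\ldots,D_\ell$ be some of the divisors $\{z_i=z_j\}$ and $\{z_i=0\}$. Let $U\subset X$ be the complement of their union. Fibrewise multiplication by 2 maps each $D_j$ to itself, so $U'=[2]^{-1}(U)$ is contained in $U$. Define $T$ as the composition
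$$H^*(U)\to H^*(U')\to H^*(U)$$
of restriction and pushforward along the finite covering $[2]:U'\to U$. Define $T$ on $H^*(U_0)$ in the same way. These are morphisms of mixed Hodge structures.

Whenever $T$ acts on a space $H$, we write $H_{(w)}$ for the generalised eigenspace with eigenvalue $2^{2e-w}$. The functor $H\mapsto H_{(w)}$ is exact and takes mixed Hodge structures to substructures.

\begin{lemma}\label{key}
\begin{enumerate}
\item We have $H^i(U_0)=\bigoplus_wH^i(U_0)_{(w)}$, and $H^i(U_0)_{(w)}$ is a standard structure of weight $w$.
\item The map $\rho$ takes the Hodge substructure
$$A^i(U)=\bigoplus_wW_w\bigl(H^i(U)_{(w)}\bigr)\subset H^i(U)$$
isomorphically onto $H^i(U_0)^\Gamma$. In particular, every $\Gamma$-invariant Hodge class on $U_0$ extends to a Hodge class on $U$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Each intersection $X_J$ is a copy of $\eu E^{e-c_J}$, where $c_J$ is its codimension. The Poincar\'e dual of the spectral sequence (b) is
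$$E_1^{-q,r}=\bigoplus_{|J|=q}H^{r-2c_J}(X_J)(-c_J)\Longrightarrow H^{r-q}(U).$$
Let ${}'E$ be the analogous spectral sequence for $U_0$, on which $\SL_2(\Z)$ acts. Restriction to the fibre gives a morphism $\rho$ from the first sequence to the second: it is dual to extension by zero from the preimage of a small disc in $Y$. The proper map $[2]$ preserves every $X_J$, so it acts on (b) by pullback. Dually, it acts on both sequences, compatibly with $\rho$. This action is $T$ on the abutments and $[2]_*$ on the $E_1$ terms; we denote it by $T$ throughout.

1. On $H^b(E^{e-c})$ we have $[2]^*=2^b$ and $[2]_*[2]^*=2^{2(e-c)}$, so $[2]_*=2^{2e-(b+2c)}$. Hence $T$ acts on the row ${}'E_1^{*,r}$ by the scalar $2^{2e-r}$. These scalars are distinct, so $H^*(U_0)$ is the sum of the $H^*(U_0)_{(w)}$, and $H^*(U_0)_{(w)}$ is the cohomology of the row ${}'E_1^{*,w}$. This row is a complex of standard structures of weight $w$, so its cohomology is standard of weight $w$.

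2. The sequences (\ref{leray}) for the $X_J$ add up to
$$0\to H^1(\Gamma,{}'E_1^{-q,r-1})\to E_1^{-q,r}\stackrel{\rho}\longrightarrow({}'E_1^{-q,r})^\Gamma\to0.$$
Here $T$ acts by $2^{2e-(r-1)}$ on the left and by $2^{2e-r}$ on the right. So $(E_1)_{(w)}$ lies in the rows $r=w$ and $r=w+1$. In the row $w$, it is mapped isomorphically by $\rho$ onto $({}'E_1^{*,w})^\Gamma$, and is therefore pure of weight $w$. The row $w+1$ has $W_w=0$, because the $X_J$ are smooth.

Now apply the exact functor $H\mapsto W_w(H_{(w)})$ to the first spectral sequence. Only one row is left, and $\rho$ identifies it with the complex $({}'E_1^{*,w})^\Gamma$. Taking invariants is exact on algebraic representations of $\SL_2$. Passing to cohomology, we find that $\rho$ is an isomorphism from $W_w(H^i(U)_{(w)})$ to $(H^i(U_0)_{(w)})^\Gamma$. It remains to sum over $w$. $\clubsuit$

\medskip

{\bf Proof of theorem \ref{fibre}.} Apply the first part of the lemma to $U_0=F(E,n)$. The summands $H^*(U_0)_{(w)}$ are preserved by $\SL_2(\Z)\times\Sn$, which commutes with $T$. The cup product respects the decomposition, because there are no nonzero morphisms between pure structures of different weights. So $H^*(U_0)\cong\Gr^WH^*(U_0)\cong\eu H_n$ as algebras with a group action, by (d). Both sides are standard in each degree and weight, so this is an isomorphism of Hodge structures.

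The classes $\sum\aaa_i$ and $\sum\bb_i$ restrict to a basis of $H^1$ on each fibre of the bundle $F(E,n)\to F(E,n)/E$. By the Leray--Hirsch theorem, the composition $H^*(F(E,n)/E)\to\eu H_n\to\eu B_n$ is bijective. Both arrows respect all the structures. $\clubsuit$

\section{Proof of theorem \ref{main}, $N>2$}\label{secmain}

Put $M=\eu M_{1,n}(N)$. Taking the last marked point as the origin, we see that $M$ is one of the varieties $U$ of section \ref{seckey}, with $e=n-1$ and $M_0=F(E,n)/E$. By theorem \ref{fibre}, the $E_2$ term for $f_n$ is the algebra $H^*(\Gamma,\eu B_n)$. Substituting (\ref{isotyp}) gives part 1.

The map $\rho$ is a pullback, hence a morphism of mixed Hodge structures, and lemma \ref{key} provides the splitting $A^i(M)$. The group $\Sn$ acts on $\eu E^{n-1}=\eu E^n/\eu E$ by automorphisms of the group scheme. It therefore commutes with $T$ and preserves $A^i(M)$. So parts 2 and 3 will follow once we show that $\iota$ is a morphism of mixed Hodge structures.

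We first construct the mixed Hodge structure on $\W(k,N)$. Let $Z=\eu E^k$. The group $\{\pm1\}^k\rtimes\mathfrak S_k$ acts on $Z$ over $Y$. Let $\varepsilon$ be its character given by the product of the $k$ signs and the sign of the permutation. By the K\"unneth formula, the $\varepsilon$-part of $H^*(E^k)$ is $\V_k$, placed in degree $k$; here $v^k$ corresponds to $v\times\cdots\times v$. So (\ref{leray}) gives
\begin{equation}\label{wdef}
\W(k,N)=H^{k+1}(Z)_\varepsilon,
\end{equation}
and the right hand side is a Hodge substructure of $H^{k+1}(Z)$. In section \ref{seces} we check that this is the structure described in theorem \ref{es}.

The space $\eu C_n^i(k)$ has a basis of equivariant Hodge morphisms $\varphi:\V_k(-j)\to H^i(M_0)$, each spanning a summand $\Q(-j)$. On $\varphi\otimes\W(k,N)$, the map $\iota$ is
$$\varphi_*:H^1(\Gamma,\V_k)(-j)\to H^1(\Gamma,H^i(M_0))\subset H^{i+1}(M).$$
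We have to show that $\varphi_*$ is a morphism of mixed Hodge structures.

Let $p$ and $q$ be the projections of $M\times_YZ$ to $M$ and $Z$. The first is proper of relative dimension $k$. Compose $\varphi$ with the $\varepsilon$-projector $H^k(E^k)\to\V_k$. By the K\"unneth formula and Poincar\'e duality on $E^k$, the composition has the form
$$v\mapsto p_{0*}(\gamma_0\cup q_0^*v)$$
for a $\Gamma$-invariant Hodge class $\gamma_0\in H^{i+k}(M_0\times E^k)$ of type $(j+k,j+k)$.

The variety $M\times_YZ$ is again one of the varieties $U$, now with $e=n-1+k$. By lemma \ref{key}, $\gamma_0$ extends to a Hodge class $\gamma$ on it. By (a),
$$H^{k+1}(Z)(-j)\to H^{i+1}(M),\qquad \xi\mapsto p_*(\gamma\cup q^*\xi),$$
is a morphism of mixed Hodge structures. Each of the operations $q^*$, $\gamma\cup{}$ and $p_*$ comes from a morphism between the derived direct images of $\Q$ on $Y$. Each therefore acts on the sequences (\ref{leray}) through its action on the cohomology of the fibre. So on $\W(k,N)$ our morphism equals $\pm\varphi_*$. $\clubsuit$

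\section{Proof of theorem \ref{es}, $N>2$}\label{seces}

We use the structure (\ref{wdef}), and put $m=k+1=\dim Z$. For $f\in G_{k+2}$, the form
$$\omega_f=f(\tau)\,d\tau\wedge dz_1\wedge\cdots\wedge dz_k$$
on $\C^k\times\mathbf H$ is invariant under lattice translations and under $(z,\tau)\mapsto(z/(c\tau+d),g\tau)$ for $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma$. So it descends to a holomorphic $m$-form on $Z$, which transforms by $\varepsilon$. In the coordinates $z_i=x_i+\tau y_i$ it reads $f(\tau)\,d\tau\wedge\bigwedge_i(\tau\,dy_i+dx_i)$. This is the $\V_k\otimes\C$-valued form $f(\tau)(\tau\aaa+\bb)^kd\tau$ on $Y$. Its class in group cohomology is given by its periods, so $[\omega_f]=[\mathbf S_f]$.

\medskip

{\bf Poles at the boundary.} Let $\bar Y$ be the smooth completion of $Y$. Choose $\bar Z$ as in (c) so that $Z\to Y$ extends to $\bar Z\to\bar Y$. Since $Z\to Y$ is proper, $\partial$ is the preimage of the set of cusps.

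Let $t$ be a local parameter at a cusp, and consider the integral of $|t|^\delta|\omega_f\wedge\bar\omega_f|$ over the preimage in $Z$ of a small neighbourhood of that cusp. Using the action of $\SL_2(\Z)$ on $Z$ and on $G_{k+2}$, we may assume that the cusp is $\infty$ and $t=\exp(2\pi\mathrm i\tau/N)$. The curve $\C/\langle1,\tau\rangle$ has area $\Imm\tau$, so the integral is at most a constant times
$$\int_{0\leq\Ree\tau\leq N,\ \Imm\tau\geq1}|t|^\delta\,|f(\tau)|^2(\Imm\tau)^k\,|d\tau\wedge d\bar\tau|.$$
This is finite for every $\delta>0$, because $f$ is bounded in this region. If $f$ is a cusp form, it is finite for $\delta=0$ as well.

Near a general point of a component $\{u=0\}$ of $\partial$, the function $t$ is a unit times a power of $u$. The Laurent expansion of $\omega_f$ in $u$ now shows that its pole has order at most 1, and that there is no pole if $f$ is a cusp form. By (c), $f\mapsto[\omega_f]$ embeds $G_{k+2}$ into $F^m$ and $S_{k+2}$ into $F^m\cap W_m$. Denote the images by $G$ and $S$.

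\medskip

{\bf Counting dimensions.} Put $H=\W(k,N)\otimes\C$. The Euler characteristic of $Y$ with coefficients in $\V_k$ is $(k+1)(2-2h-\nu)$, and $\dim\V_k^\Gamma=\delta_{k,0}$. Hence, by (e),
$$\dim H=(k+1)(2h-2+\nu)+\delta_{k,0}=g_{k+2}+s_{k+2}.$$
Since $Z$ is smooth, $W_m$ is pure of weight $m$. So $S$ has type $(m,0)$, its conjugate $\bar S$ has type $(0,m)$, and $F^1\cap\bar S=0$. The two ends of the chain
$$G\oplus\bar S\subset F^m\oplus\bar S\subset F^1\oplus\bar S\subset H$$
have the same dimension. Therefore $G=F^m=F^1$ and $H=G\oplus\bar S$. This proves part 1.

It follows that $W_m=(W_m\cap G)\oplus\bar S$, with summands of types $(m,0)$ and $(0,m)$. Hodge symmetry gives $W_m\cap G=S$. Next, $F^m$ maps onto $H/W_m$ and $F^{m+1}=0$. So every Hodge type of $H/W_m$ has first index $m$, and by symmetry it is $(m,m)$. This proves part 3, and all of part 2 except the statement about the cusps.

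\medskip

{\bf Restriction to the cusps.} Let $P\subset H$ be the subspace of classes that vanish on the stabilisers of all cusps. The stabiliser of $\infty$ is generated by $\sigma=\bigl(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\bigr)$, and
$$H^1(\langle\sigma\rangle,\V_k)=\V_k/(\sigma-1)\V_k\cong\Q,$$
where the last map takes the coefficient of $\bb^k$. This coefficient in $\mathbf S_f(\sigma)$ is $\int_{\tau_0}^{\tau_0+N}f\,d\tau=Nf(\infty)$. Moving the other cusps to $\infty$, we get $P\cap G=S$. As $P$ is defined over $\Q$, it also contains $\bar S$. Hence $P=S\oplus\bar S=W_m$. $\clubsuit$

\section{Proofs of theorems \ref{main} and \ref{es}, $N=1,2$}\label{seclow}

The finite group $K=\Gamma(N)/\Gamma(4)$ acts on $\eu M_{1,n}(4)$ with quotient $\eu M_{1,n}(N)$. Taking $K$-invariants is exact over $\Q$. So the cohomology in level $N$, with its mixed Hodge structure, is the invariant part of the cohomology in level 4, and likewise for the Leray spectral sequence.

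The action of $K$ on $E_2=H^*(\Gamma(4),\eu B_n)$ is the natural one. It is trivial on $\eu B_n^{\SL_2}$ and on the factors $\eu C_n^*(k)$, and $\W(k,4)^K=\W(k,N)$. The group $K$ also acts on each $\eu E^e$ by algebraic automorphisms, which commute with $[2]$, with the permutations and with the $\varepsilon$-projector. It therefore preserves the splitting $A^i(\eu M_{1,n}(4))$ and the Hodge structure (\ref{wdef}). Passing to invariants gives theorem \ref{main}.

The map $f\mapsto[\omega_f]$ is $K$-equivariant, and the invariant modular forms and cusp forms for $\Gamma(4)$ are exactly those for $\Gamma(N)$. A rational cohomology class vanishes on the stabiliser of a cusp if and only if it vanishes on a subgroup of finite index. So theorem \ref{es} also follows by passing to invariants. $\clubsuit$

\end{document}
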